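\documentclass[11pt]{article}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\bip}{\mathrm{bip}}

\title{Multicolour Ramsey numbers of cycles and paths\\ are attained by bounded blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Exact values of the $k$-colour Ramsey numbers of long paths and even cycles, ordinary or bipartite, are known only for $k\le3$. We prove that for every $k$ these numbers are attained exactly by blow-ups of coloured graphs whose order depends only on $k$. Consequently, for every $k$, each of them is eventually a rational multiple of the length plus a periodic function, and the formula can be found by a finite computation. The result also covers off-diagonal Ramsey numbers, with no restriction on the lengths.
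\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $r(F_1,\dots,F_k)$ is the least $N$ such that every $k$-colouring of the edges of $K_N$ contains, for some $i$, a copy of $F_i$ in colour $i$. We write $r_k(F)$ when all the graphs equal $F$. Replacing $K_N$ by $K_{N,N}$ gives the \emph{bipartite Ramsey numbers} $r^{\bip}(F_1,\dots,F_k)$ and $r_k^{\bip}(F)$.

For two colours, the Ramsey numbers of paths were found by Gerencs\'er and Gy\'arf\'as \cite{GG}, and those of cycles by Faudree and Schelp \cite{FS1} and Rosta \cite{Ro}. Almost all later progress rests on the method of \L uczak \cite{Lu}, which replaces a long cycle by a matching inside one component of a reduced graph, at the cost of an error $o(n)$. For three colours this error was removed by stability arguments. These are due to Kohayakawa, Simonovits and Skokan \cite{KSS} for odd cycles, to Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{GRSS} for paths, and to Benevides and Skokan \cite{BS} for even cycles. Jenssen and Skokan \cite{JS} settled long odd cycles for every $k$. For paths and even cycles on $n$ vertices and $k\ge4$, the published bounds are $(k-1-o(1))n$, by Sun, Yang, Xu and Li \cite{Sun}, and $(k-1/2+o(1))n$, by Knierim and Su \cite{KS}.

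The bipartite problem has developed in the same way. The two-colour case was solved by Faudree and Schelp \cite{FS2} and Gy\'arf\'as and Lehel \cite{GL} for paths, and completed by Yan and Peng \cite{YP} for cycles. Buci\'c, Letzter and Sudakov proved that $r_3^{\bip}(C_{2n})=(3+o(1))n$ \cite{BLS} and, matching a construction from \cite{DG}, that $r_4^{\bip}(C_{2n})=(5+o(1))n$ \cite{BLS2}. In \cite{BLS} they asked about more colours and about exact results. They also pointed out an obstacle to stability: in a nearly extremal colouring, a positive proportion of the edges can be coloured quite freely. Ai and Yin \cite{AY} recently showed that $r_3^{\bip}(C_{2n})=3n$ for large $n$.

A stability argument needs a description of the nearly extremal colourings, and so has to be found anew for each problem. In this paper we prove an exact result for any number of colours without such a description. Call a graph, or an edge-coloured graph, an \emph{$M$-blow-up} if its vertices can be split into at most $M$ classes so that the adjacency of two distinct vertices, and the colour of the edge between them, depend only on their classes. Thus $K_N$ is a $1$-blow-up and $K_{N,N}$ is a $2$-blow-up.

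\begin{thm}\label{main}
For all positive integers $k,h$ and rational $\alpha>0$ there is a computable constant $M$ with the following property. Let $H$ be an $h$-blow-up and let $F_1,\dots,F_k$ be paths or cycles, where every odd cycle has at least $\alpha|H|$ vertices. If $H$ has a $k$-colouring with no $F_i$ in colour $i$ for any $i$, then it has such a colouring which is an $M$-blow-up.
\end{thm}

No vertex of $H$ is lost, and no forbidden graph is made longer. The lengths of the paths and even cycles are arbitrary. We obtain the exact form of the Ramsey numbers above.

\begin{cor}\label{diag}
For every $k$ there are a rational $c$, periodic functions $p,q$ and an integer $n_0$, all computable from $k$, such that for $n\ge n_0$
\[
r_k(P_n)=cn+p(n)\qquad\text{and}\qquad r_k(C_{2n})=2cn+q(n).
\]
The same statement holds for $r_k^{\bip}$.
\end{cor}

\begin{cor}\label{off}
For all $j\le k$, the function $r(P_{n_1},\dots,P_{n_j},C_{2n_{j+1}},\dots,C_{2n_k})$ is definable in Presburger arithmetic, by a formula computable from $j$ and $k$. The same holds for $r^{\bip}$.
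\end{cor}

So every asymptotic bound on the numbers in Corollary~\ref{diag} holds with error $O_k(1)$. For instance, $r_4^{\bip}(P_{2n})$ and $r_4^{\bip}(C_{2n})$ are $5n+O(1)$. Moreover, for each $k$, any conjectured formula made of linear expressions, floors, maxima and minima can be decided for all lengths at once. We do not obtain a closed expression for $c$, and our algorithm is not a practical one.

Connected matchings alone do not determine the exact answer, as the following example shows.

\begin{ex}[Ai and Yin \cite{AY}]
Let the sets $A_i,B_i$ have size $n-1$ and let $x,z,p,q$ be single vertices. The table
\[
\begin{array}{c|ccccc}
&B_0&B_1&B_2&p&q\\\hline
A_0&0&1&2&1&2\\ A_1&1&2&0&1&1\\ A_2&2&0&1&2&2\\ x&0&0&0&0&0\\ z&0&2&1&1&2
\end{array}
\]
defines a $3$-colouring of $K_{3n-1,3n-1}$ with no monochromatic $C_{2n}$. In contrast, every $3$-colouring of $K_{3n-2,3n-2}$ has a monochromatic connected matching with $n$ edges \cite{BLS}.
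\end{ex}

The closest analogues of our results concern disjoint copies of a fixed graph $F$. Burr, Erd\H os and Spencer \cite{BES} showed that $r_2(nF)$ is eventually linear. Freschi, Martin and Treglown \cite{FMT} showed that blow-ups give $r_k(nF)$ up to an additive constant when $k=3$ or $\chi(F)\ge k$.

\subsection{Organisation of the paper}

We turn a colouring into a blow-up in stages. At each stage it is a blow-up outside an exceptional set $S$, and we shrink $S$ without analysing the edges that meet what remains of it.

In Section~\ref{sec:lim} we work in the graph limit. We find a finite pattern in which each monochromatic component either imitates a robust structure in the given colouring exactly, or has strictly smaller matchings than the given colouring. As in \cite{BLS} and in Letzter's extension \cite{Le}, we classify points by their components and their roles in minimum covers. In Section~\ref{sec:clean} we use this pattern to recolour a finite graph without creating a forbidden cycle. In Section~\ref{sec:main} we repeat this step while keeping the number of classes bounded, and prove Theorem~\ref{main} and its corollaries. Section~\ref{sec:end} contains open problems.

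Throughout, $\N$ includes $0$, $|G|$ is the order of a graph $G$, and $|z|$ is the maximum norm of a vector $z$. Implicit constants may depend on $k$, $h$ and $\alpha$.

\section{Templates in coloured graphons}\label{sec:lim}

\subsection{One colour}

Let $W:\Omega^2\to[0,1]$ be a graphon on a standard atomless probability space $(\Omega,\mu)$; see \cite{Lo} for background. All sets are measurable, and null sets are ignored. An \emph{edge} is a pair on which $W>0$. Put
\[
d(x,B)=\int_BW(x,y)\,d\mu(y),\qquad e(A,B)=\int_Ad(x,B)\,d\mu(x),\qquad N(B)=\{x:d(x,B)>0\}.
\]
A \emph{hole} is a pair $(A,B)$ with $e(A,B)=0$, and its \emph{size} is $\mu(A)+\mu(B)$.

We freely \emph{split} points, which means replacing $\Omega$ by $\Omega\times[0,1]$, with $W$ ignoring the second coordinate. This lets us take a prescribed fraction of each point. Every hole of the split space lies in the preimage of a hole of $\Omega$.

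The points of positive degree fall into countably many connected \emph{components} \cite{Ja}. If $A$ is a non-null subset of a component $U$, then the iterated neighbourhoods $N^j(A)$ cover $U$. The unions over even $j$ and over odd $j$ either both equal $U$ or form a bipartition of $U$.

\begin{obs}\label{weak}
Suppose that $A_j\subseteq X$, $B_j\subseteq Y$, $\mu(A_j)\to a$, $\mu(B_j)\to b$ and $e(A_j,B_j)\to0$. Then there is a hole $(A,B)$ with $A\subseteq X$, $B\subseteq Y$, $\mu(A)\ge a$ and $\mu(B)\ge b$.
\end{obs}

Indeed, pass to weak $L^2$ limits $f,g$ of the indicator functions. Since $W$ defines a compact operator, $\iint f(x)W(x,y)g(y)=0$, so we may take the supports of $f$ and $g$.

An \emph{expander} is a pair $(X,Y)$ of disjoint sets of equal positive measure, called its \emph{sides}, with the following two properties. The degrees from each side into the other are bounded away from zero. Every hole $(A,B)$ with non-null $A\subseteq X$ and $B\subseteq Y$ has size less than $\mu(X)$. A \emph{system} is a finite family of disjoint expanders, and its measure is that of their union. A \emph{cover} of a component $U$ is a function $w:U\to\{0,1,2\}$ with $w(x)+w(y)\ge2$ on every edge $xy$.

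\begin{lem}\label{exp}
Let $(X,Y)$ be an expander in a component $U$.
\begin{enumerate}[label=(\alph*)]
\item For all large $t$, and all $A\subseteq X$ and $B\subseteq Y$,
\begin{equation}\label{eq:exp}
t\,e(A,B)\ge\min\{\mu(A),\ \mu(B),\ \mu(A)+\mu(B)-\mu(X)+1/t\}.
\end{equation}
\item Every cover $w$ satisfies $\int_{X\cup Y}w\ge\mu(X\cup Y)$. If equality holds, then $w$ is constant on each side and the two values add up to $2$.
\item If $U$ is bipartite, then $X$ and $Y$ lie in opposite halves of its bipartition.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\delta>0$ be a lower bound on the degrees. If $\mu(B)\ge\mu(X)-\delta/2$ then $e(A,B)\ge\delta\mu(A)/2$, and symmetrically. By Observation~\ref{weak} there is $0<\gamma<\delta/4$ such that all other pairs with $\mu(A)+\mu(B)\ge\mu(X)-\gamma$ have $e(A,B)\ge\gamma$. Any $t\ge1/\gamma$ works.

(b) The pairs $(X\cap\{w=0\},Y\cap\{w\le1\})$ and $(X\cap\{w\le1\},Y\cap\{w=0\})$ are holes, and their sizes add up to $\int_{X\cup Y}(2-w)$. Each has size at most $\mu(X)$, with equality only if one of its sets is null and the other is a whole side.

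(c) Twice the indicator of either half is a cover. These two covers add up to $2$, so both give equality in (b).
\end{proof}

The next lemma is a form of K\"onig's theorem for graphons; compare \cite{HHP,DH}.

\begin{lem}\label{konig}
Let $X,Y$ be disjoint and let $\theta$ be the largest size of a hole $(A,B)$ with $A\subseteq X$ and $B\subseteq Y$. For every $\eps>0$ there is a system of expanders $(X_j,Y_j)$ with $X_j\subseteq X$, $Y_j\subseteq Y$ and $\sum\mu(X_j)\ge\mu(X)+\mu(Y)-\theta-\eps$.
\end{lem}

\begin{proof}
The maximum exists by Observation~\ref{weak}. Let $\eta>0$ be small, and call a pair of sets \emph{full} if $W\ge\eta$ on all but an $\eta$-proportion of their product. Approximate $\{W\ge\eta\}$ by a finite union of rectangles. In this way we can cut $X$ and $Y$, apart from measure $\eta$, into pieces of equal measure such that the pairs which are not full contribute $O(\eta)$ to $e(X,Y)$.

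A full pair becomes an expander once a $\sqrt\eta$-proportion of each side is deleted, since we can then arrange that each point has $W\ge\eta$ towards more than half of the other side. Take a maximum matching of full pairs, and let $a$ be the measure it covers in $X$. K\"onig's theorem gives $A\subseteq X$ and $B\subseteq Y$ with $e(A,B)=O(\eta)$ and $\mu(A)+\mu(B)\ge\mu(X)+\mu(Y)-a-O(\eta)$. Let $\eta\to0$ and apply Observation~\ref{weak}.
\end{proof}

\begin{lem}\label{hall}
Let $X,Y$ be disjoint. Suppose that $d(y,X)\ge\delta>0$ for all $y\in Y$, and that $\mu(N(B)\cap X)>\mu(B)$ for all non-null $B\subseteq Y$. Then, after splitting, some system of expanders between $X$ and $Y$ covers all of $Y$.
\end{lem}

\begin{proof}
Assume that $Y$ is non-null, and consider only the edges between $X$ and $Y$. There is $0<\gamma<\delta/4$ with $\mu(N(B))\ge\mu(B)+2\gamma$ for all non-null $B\subseteq Y$. For $\mu(B)\le\delta/2$ this follows from the degree condition, and for larger $B$ from Observation~\ref{weak}. Choose $\eta>0$ so that the points of $X$ with degree in $(0,\eta)$ have measure at most $\gamma$, and delete from $X$ all points of degree less than $\eta$. Now $d(y,X)\ge\gamma$ for all $y\in Y$, and $(1-\gamma)\mu(N(B))\ge\mu(B)$ for all $B\subseteq Y$.

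Call $f:X\to[0,\infty)$ \emph{balanced} if $\int_Xf=\mu(Y)$ and $\int_{N(B)}f\ge\mu(B)$ for all $B\subseteq Y$. Lemma~\ref{konig}, applied to $Y$ and a $(1-\gamma)$-fraction of each point of $X$, gives systems covering almost all of $Y$. For each of them, record the fraction of each point of $X$ that it uses. A weak limit $f_0\le1-\gamma$ of these functions is balanced. So is
\[
f_1(x)=\int_Y\frac{W(x,y)}{d(y,X)}\,d\mu(y)\in[\eta,1/\gamma],
\]
and here $\int_{N(B)}f_1>\mu(B)$ whenever $e(N(B),Y\setminus B)>0$.

Let $X'$ consist of the fraction $f=(1-\gamma^2)f_0+\gamma^2f_1\in[\gamma^2\eta,1]$ of each point of $X$. Degrees between $X'$ and $Y$ are bounded away from zero, so this bipartite graphon has finitely many components $(X_j,Y_j)$. As $f$ is balanced, $\mu(X_j)=\mu(Y_j)$. If $B$ is a non-null proper subset of $Y_j$, then connectivity gives $e(N(B),Y_j\setminus B)>0$, so $\int_{N(B)}f>\mu(B)$. Hence each component is an expander.
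\end{proof}

Every hole $(A,B)$ in a component $U$ defines a cover $2-1_A-1_B$. Let $\nu(U)>0$ be the integral of the cover defined by a largest hole. Split each point of $U$ into a left and a right half. Lemma~\ref{konig} then gives systems in $U$ of measure arbitrarily close to $\nu(U)$.

The value $\nu(U)$ need not be attained. An example is the half graph, in which $x$ on the left is joined to $y$ on the right when $x<y$. We show that such a failure always has the same cause. Call a cover $w$ \emph{thin} if, for every $\delta>0$, there is a non-null set of points $x$ with
\[
w(x)\ge1\qquad\text{and}\qquad d\bigl(x,\{y:w(x)+w(y)=2\}\bigr)<\delta .
\]

\begin{prop}\label{dich}
Every component $U$ has a cover $w_U$ of integral $\nu(U)$ such that either $w_U$ is thin or, after splitting, $U$ contains a system of measure $\nu(U)$.
\end{prop}

\begin{proof}
The argument follows the Dulmage--Mendelsohn decomposition \cite{DM}. Suppose that no largest hole defines a thin cover. Let $(A,B)$ be a largest hole, with cover $w$. On an edge with $w(x)+w(y)=2$ we have $1_A(x)+1_B(y)=1$. So there is $\delta=\delta(A,B)>0$ such that
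\begin{equation}\label{eq:firm}
d(x,B)\ge\delta\ \text{ for }x\in U\setminus A,\qquad d(y,A)\ge\delta\ \text{ for }y\in U\setminus B.
\end{equation}

Order the largest holes by putting $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. If $(A,B)<(A',B')$, then $A'\setminus A$ and $B\setminus B'$ have equal measure. By \eqref{eq:firm}, the degrees from the first of these sets into the second are at least $\delta(A,B)$, and those in the other direction are at least $\delta(A',B')$. In particular, their measure is at least both of these numbers. The limit of a strictly monotone infinite sequence would be a largest hole violating this. So there is a finite maximal chain $(A_0,B_0)<\dots<(A_r,B_r)$.

Take the sets $A_j$ and their complements in the left half of $U$, and the sets $B_j$ and their complements in the right half. Each pair $(A_j\setminus A_{j-1},B_{j-1}\setminus B_j)$ is an expander. Indeed, a hole $(A,B)$ contradicting this would let us add $(A_{j-1}\cup A,B_j\cup B)$ to the chain. Similarly, for non-null $A\subseteq U\setminus A_r$, the hole $(A_r\cup A,B_r\setminus N(A))$ is not a largest one, so $\mu(N(A)\cap B_r)>\mu(A)$. By \eqref{eq:firm} and Lemma~\ref{hall}, we can cover $U\setminus A_r$ by expanders whose other sides lie in $B_r$. In the same way we cover $U\setminus B_0$ using $A_0$. Since all points were halved, the resulting system has measure $\mu(U\setminus A_0)+\mu(U\setminus B_0)=\nu(U)$.
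\end{proof}

\subsection{Many colours}

A \emph{frame} is a finite graph, with loops allowed, in which some edges have a prescribed colour from $[k]$. A \emph{coloured graphon} on this frame consists of graphons $W_1,\dots,W_k$ and a partition of $\Omega$ into possibly null \emph{parts}, indexed by the vertices of the frame. We require that $\sum W_i$ is $1$ between adjacent parts and $0$ elsewhere, and that $W_i=1$ wherever colour $i$ is prescribed. We write $e_i$ for the function $e$ of $W_i$. The next definition will also be used on finite probability spaces.

\begin{defn}\label{templ}
Write $a\gtrsim b$ for $a\ge b-\eps$. A \emph{$(t,\eps)$-template} consists of the following.
\begin{enumerate}[label=\textbf{T\arabic*.},ref=\textbf{T\arabic*}]
\item At most $t$ disjoint \emph{classes}, each inside a part, of total measure $\gtrsim1$. Each class $Q$ has a \emph{core} $Q^\circ\subseteq Q$ with $\mu(Q^\circ)\gtrsim1/t$. Every pair of classes (possibly equal) in adjacent parts is given a colour, which is the prescribed one if there is one.
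\item For each colour $i$, at most $t$ \emph{couples} $(X,Y)$, all of whose \emph{sides} $X,Y$ are disjoint. They satisfy $\mu(X)\gtrsim1/t$, $|\mu(X)-\mu(Y)|\le\eps$, and \eqref{eq:exp} for $e_i$ with $\gtrsim$ in place of $\ge$. Two sides $Z,Z'$ (possibly equal) are \emph{linked} if $e_i(Z,Z')\gtrsim1/t$; the sides of a couple must be linked. A side $Z$ is an \emph{anchor} of a class $Q$ if $t\,e_i(A,Z)\gtrsim\mu(A)$ for all $A\subseteq Q^\circ$.
\item For each colour $i$, disjoint sets of classes, called \emph{groups}, such that every pair $QQ'$ of colour $i$ lies in a group. Each couple of colour $i$ belongs to one group. The classes of a group have weights $\omega(Q)\in\{0,1,2\}$, with $\omega(Q)+\omega(Q')\ge2$ for every pair of colour $i$.
\end{enumerate}
Every group must be of one of the following two kinds.
\begin{description}
\item[Exact.] Each side of the group is a union of classes of the group of equal weight, and the weights of the two sides of a couple add up to $2$. The remaining classes of the group, called \emph{spare}, have weight $0$ and meet no side of colour $i$. If $QQ'$ has colour $i$ and $Q'$ lies in the side $Z'$, then either $Q$ lies in a side linked to $Z'$, or $Q$ is spare and has $Z'$ as an anchor.
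\item[Light.] The sides of the group form a connected graph under links, and their total measure is $\gtrsim\sum_Q\omega(Q)\mu(Q)+1/t$. Each class $Q$ of the group has an anchor $Z_Q$ among these sides. If $QQ'$ has colour $i$, then the graph of links contains an odd walk from $Z_Q$ to $Z_{Q'}$.
\end{description}
\end{defn}

\begin{thm}\label{limit}
After splitting, every coloured graphon has a $(t,0)$-template for some $t$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{dich} to each component $U$ of each colour. Call $U$ \emph{thin} if $w_U$ is thin, and \emph{rigid} otherwise. We partition $U$ into finitely many \emph{cells}, each of which has constant $w_U$ and, if $U$ is bipartite, lies in one half. For thin $U$ take any such partition. For rigid $U$, fix a system of measure $\nu(U)$. By Lemma~\ref{exp}, $w_U$ is constant on each of its sides and vanishes outside them. We take the sides as cells, and sort the other points of $U$ by the set of sides into which they have positive degree. Two cells of $U$ are \emph{adjacent} if $e_i$ is positive between them, where $i$ is the colour of $U$.

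The \emph{label} of a point lists its part and, for each colour, its cell, or the symbol $\infty$ if it is isolated in that colour. There are countably many labels, and we consider only those of positive measure. Two such labels in adjacent parts contain adjacent cells of some component.

\begin{claim}
There is a finite set $\C$ of components such that any two labels in adjacent parts contain adjacent cells of a component in $\C$.
\end{claim}

\begin{proof}
This is a version of the kernel theorem for intersecting families \cite{CK}. Regard each colour coordinate as the one-point compactification of its discrete set of cells, with $\infty$ as the added point. The closure $L$ of the set of labels is compact. Containing adjacent cells of a given component is an open condition on $L^2$. So it suffices to show that any $\sigma,\sigma'\in L$ in adjacent parts satisfy one of these conditions.

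Each component has finitely many cells. Hence there is a label $\tau$ that agrees with $\sigma$ wherever $\sigma\ne\infty$, and avoids the components of $\sigma'$ in the other coordinates. Likewise there is a label $\tau'$ that agrees with $\sigma'$ wherever $\sigma'\ne\infty$, and avoids the components of $\tau$ in the other coordinates. In some colour $i$ the cells $\tau_i,\tau'_i$ are adjacent. The choice of $\tau'$ forces $\tau'_i=\sigma'_i$, and the choice of $\tau$ then forces $\tau_i=\sigma_i$.
\end{proof}

If two non-null parts have a prescribed colour between them, then they lie in one component of that colour. Add these components to $\C$. As initial classes take the non-null atoms of the partition generated by the parts and the cells of the components in $\C$. In each class choose a non-null core on which the label is constant.

For each component $U$ and class $Q$ we define a weight $\omega_U(Q)$. It is the value of $w_U$ on $Q$ if $U\in\C$ and $Q\subseteq U$, and it is $0$ otherwise. By the claim, every pair $QQ'$ in adjacent parts can be given a colour, respecting the frame, and a component $U$ of that colour such that
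\begin{itemize}
\item[$(*)$] $\omega_U(Q)+\omega_U(Q')\ge2$, and both cores lie in $U$. They lie in opposite halves if $U$ is bipartite, and in adjacent cells if $U\in\C$.
\end{itemize}
Call $U$ \emph{light} if $\sum_Q\omega_U(Q)\mu(Q)<\nu(U)$. At present the light components are those outside $\C$. We now make the thin components in $\C$ light, one at a time. Throughout we preserve $(*)$, we keep light components light, and we keep $\omega_U=w_U$ on every component that is not light.

Let $U\in\C$ be thin and not yet light. Choose non-null sets $D_1,D_2,\ldots\subseteq\{w_U\ge1\}$, each inside one class and of constant label, as follows. Every $x\in D_l$ should have degree in $U$ towards $\{y:w_U(x)+w_U(y)=2\}$ smaller than the measure of each core and of each earlier $D_j$. Let $B$ be a core or an earlier $D_j$, lying in a part adjacent to that of $D_l$. Since $\sum W_i=1$ on $D_l\times B$,
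\begin{itemize}
\item[$(**)$] $D_l$ and $B$ lie in adjacent cells of some component $U'$, where either $U'\ne U$ or $w_U(D_l)+w_U(B)\ge3$.
\end{itemize}
We take $U'$ in a colour that has positive density on $D_l\times B$, so this colour respects the frame. By the pigeonhole principle, there are $j<l$ such that $D_j$ and $D_l$ lie in the same class, and do not lie in opposite halves of any bipartite component.

Take a very small non-null $D\subseteq D_l$ out of its class and make it a new class, equal to its own core. Put $\omega_U(D)=w_U(D)-1$. For every other component $U'\supseteq D$, put $\omega_{U'}(D)=2$ if $U'$ is light, and $\omega_{U'}(D)=w_{U'}(D)$ otherwise. All remaining weights of $D$ are $0$. Now $U$ is light. If $D$ is small enough, then light components stay light and all cores stay non-null.

We colour the pairs between $D$ and the old classes using $(**)$, which gives $(*)$. If the pair $DD$ needs a colour, we use $(**)$ with $B=D_j$. The resulting component $U'$ is not bipartite, by the choice of $j$ and $l$. If $U'\in\C$, then $D_j$ and $D_l$ lie in the same cell, which is therefore adjacent to itself. If $U'=U$, then $w_U(D)=2$, so $\omega_U(D)=1$. Thus $(*)$ holds in all cases.

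At the end, each component is light or is a rigid member of $\C$. For each of the finitely many components $U$ used in $(*)$, form a group from the classes whose cores lie in $U$, with weights $\omega_U$. If $U\in\C$ is rigid, its system provides the couples. All points of a spare class have positive degree into each side adjacent to its cell. After shrinking the cores so that these degrees are bounded away from zero, the group is exact for large $t$.

Suppose that $U$ is light. Split the points again, and take a system in $U$ of measure greater than $\sum\omega_U(Q)\mu(Q)$ that leaves a small fraction of every point unused. By Lemma~\ref{konig} we can use this fraction to add, any finite number of times, a small expander with one side in a prescribed non-null subset of $U$. For each class $Q$ of the group add a side $Z_Q\subseteq N(Q^\circ)$, and shrink $Q^\circ$ so that $Z_Q$ is an anchor.

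It remains to connect the sides. Given sides $Z,Z'$, choose $l\ge1$ such that $N^l(Z)$ meets $Z'$. Put $Z_l=Z'$, and add sides $Z_j\subseteq N^j(Z)\cap N(Z_{j+1})$ for $j=l-1,\dots,1$. Consecutive members of $Z,Z_1,\dots,Z_l$ have positive density between them. In this way we make the graph of links connected, and also non-bipartite if $U$ is non-bipartite. The required odd walks now exist, by $(*)$ and Lemma~\ref{exp}(c). All the inequalities in Definition~\ref{templ} hold once $t$ is large.
\end{proof}

\section{Cleaning a finite colouring}\label{sec:clean}

\subsection{Finite templates}

We use two standard facts about the cut distance, namely compactness and the weak regularity lemma \cite[Chapter 9]{Lo}. Both hold, with the same proofs, for several graphons and a finite partition simultaneously.

\begin{lem}\label{finite}
For every frame and every function $\eps:\N\to(0,1)$ there is $T$ with the following property. Every coloured graphon on this frame, on a finite probability space whose atoms have measure at most $1/T$, has a $(t,\eps(t))$-template for some $t\le T$. If $\eps$ is rational-valued and computable, then $T$ can be computed.
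\end{lem}

\begin{proof}
Call two coloured graphons \emph{$\delta$-close} if they can be placed on one space so that their partitions differ on measure at most $\delta$, and their values of $e_i(A,B)$ always differ by at most $\delta$. Delete the points where the partitions differ from all sets of a $(t,\eps)$-template for one of them. This gives a $(t,\eps+10t\delta)$-template for the other. By Theorem~\ref{limit} and compactness, there is $T_1$ such that every coloured graphon has, after splitting, a $(t,\eps(t)/4)$-template with $t\le T_1$.

For a step function, the template conditions depend only on the measures of the intersections of the steps with the atoms generated by the sets involved. So the existence of a $(t,\eps)$-template for a rational step function is a first-order statement about the reals, and is decidable by Tarski's theorem. For $T_2=1,2,\dots$, list a finite $\delta$-net of rational step functions, where $10T_2\delta\le\min_{t\le T_2}\eps(t)/4$. Weak regularity provides such a net explicitly. Stop when every member has a $(t,\eps(t)/4)$-template with $t\le T_2$. This happens at the latest when $T_2=T_1$. Then every coloured graphon has, after splitting, a $(t,\eps(t)/2)$-template with $t\le T_2$.

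Finally, a coloured graphon on a finite space is as close as we like to a step function on the same space with boundedly many steps. If the atoms are small, a template for this step function can be rounded, with a negligible increase in error, so that it splits no atom.
\end{proof}

In the rest of this section, $o(1)$ denotes a quantity that can be made arbitrarily small by taking $\eps$ small and the order $N$ large, while $t$ and all other parameters are fixed. All such dependences are computable.

The template inequalities survive, with error $o(1)$, when we pass to a large random sample. To see this, use weak regularity to write each colour as a step function plus a kernel of small cut norm. With high probability the sample meets the steps in the right proportions. The sampled kernel also has small cut norm, since for bounded kernels this is equivalent to having small $4$-cycle density.

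We need the following theorem of K\"uhn, Osthus and Treglown \cite{KOT}.

\begin{thm}\label{kot}
Let $1/r\ll\gamma\le\tau\ll\eta$. Let $D$ be a digraph on $r$ vertices with all in- and outdegrees at least $\eta r$. Suppose that for every set $A$ with $\tau r<|A|<(1-\tau)r$, at least $|A|+\gamma r$ vertices have at least $\gamma r$ inneighbours in $A$. Then $D$ has a Hamilton cycle.
\end{thm}

\begin{lem}\label{paths}
Let $G$ be a graph on $N$ vertices, with the uniform measure. Let $(X,Y)$ be a couple with error $o(1)$ such that $G[X,Y]$ has minimum degree at least $N/4t$. Let $D$ be a set of $o(N)$ vertices, containing distinct $u,v\in X\cup Y$.
\begin{enumerate}[label=(\alph*)]
\item $G[X,Y]$ has a $u$--$v$ path of length $O_t(1)$ with no inner vertex in $D$.
\item Fix $\beta>0$. If $u\in X$, $v\in Y$ and $\beta N\le r\le\min\{|X\setminus D|,|Y\setminus D|\}$, then $G[X,Y]$ has a $u$--$v$ path with exactly $2r$ inner vertices, none of them in $D$.
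\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma\ll\tau\ll1/t$. Suppose that $A\subseteq X$ and $\tau N\le|A|\le|X|-\tau N$. Apply \eqref{eq:exp} to $A$ and the set $B$ of vertices of $Y$ with fewer than $\gamma N$ neighbours in $A$. The left side is at most $t\gamma$, so $|Y\setminus B|\ge|A|+\tau N/2$. The same holds with the sides exchanged. Hence the iterated neighbourhoods of $u$ outside $D$ grow until, after $O_t(1)$ steps, they meet the neighbourhood of $v$. This proves (a).

For (b), choose random $r$-sets $X'\subseteq X\setminus D$ and $Y'\subseteq Y\setminus D$. With $rN/|X|$ in place of $N$, the pair $(X'\cup\{u\},Y'\cup\{v\})$ inherits the minimum degree and \eqref{eq:exp} up to $o(1)$, and hence the expansion above. By Hall's theorem, $G[X',Y']$ has a perfect matching. Add the pair $uv$ to it. Define a digraph on the matched pairs, with an arc from $xy$ to $x'y'$ if $xy'\in E(G)$. By Theorem~\ref{kot} it has a Hamilton cycle. This gives a cycle through all the matched pairs, and deleting $uv$ leaves the required path.
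\end{proof}

\subsection{Models}

We first reduce Theorem~\ref{main} to cycles. We may assume that $2\le|F_i|\le|H|$ for all $i$, since otherwise the theorem is trivial. For each colour $i$ in which $F_i$ is a path, add an \emph{apex}: a new vertex joined in colour $i$ to all the original vertices. Then colour $i$ contained $F_i$ if and only if it now contains a cycle of length $|F_i|+1$.

After adjusting $h$ and $\alpha$, our task is to avoid $C_{n_i}$ in colour $i$ while keeping the colours at the apexes. Here $3\le n_i\le|H|$, and for each $i$ either $n_i$ is even, or colour $i$ has an apex, or $n_i\ge\alpha|H|$. We call the $h$ classes of $H$ \emph{types}; each apex has a type of its own.

\begin{defn}
A \emph{model} consists of
\begin{itemize}
\item a \emph{pattern} $P$, which is a $k$-coloured graph on $[m]$ with loops allowed, whose vertices are called \emph{classes};
\item an \emph{exceptional set} $S$ and \emph{pools} $R_1,\dots,R_m$, all disjoint;
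\item a $k$-coloured graph on the union of these sets, in which every edge meets $S$.
\end{itemize}
A \emph{realisation} with sizes $x\in\N^m$ has vertex set $S\cup V_1\cup\dots\cup V_m$, where $|V_a|=x_a$. Each vertex of $V_a$ is either a vertex of $R_a$, which keeps its edges to $S$, or a \emph{blank} vertex with no edges to $S$. The edges inside $S$ are kept, and the sets $V_a$ are joined as in $P$, by \emph{pattern edges}. A vector $(x,n)\in\N^{m+k}$ is \emph{bad} if, for some $i$, some realisation with sizes $x$ has a cycle of length $n_i$ in colour $i$. Otherwise it is \emph{good}.

In a \emph{model of $H$}, each class and each exceptional vertex has a type, and pool vertices have the type of their class. A pair of classes, or a pair of vertices meeting $S$, forms an edge exactly when the types are joined in $H$. The apexes lie in $S$, and their edges have the required colours.
\end{defn}

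Suppose that a monochromatic cycle contains a pattern edge $vu$. Let $v'w$ be a pattern edge of the same colour, disjoint from the cycle, with $v'$ in the class of $v$. We \emph{insert} $v'w$ by replacing $vu$ with the path $vwv'u$. The next lemma reverses this operation.

\begin{lem}\label{skel}
Let $C$ be a monochromatic cycle in a realisation. In the same colour there are a cycle $C_0$ and a matching $M$ of pattern edges, disjoint from $C_0$, with $|C|=|C_0|+2|M|$ and $|C_0|=O_m(|S|+1)$. Moreover, $C_0$ has the same edges at $S$ as $C$, and each edge of $M$ joins the same pair of classes as some edge of $C_0$.
\end{lem}

\begin{proof}
Mark the edges of $C$ at $S$, and one edge for each pair of classes that $C$ joins. Suppose that the cycle has more than $2m+2$ vertices and contains an unmarked path $v_0\dots v_{2m+1}$. Then $v_p$ and $v_q$ lie in the same class for some even $p<q$. Join $v_p$ to $v_{q+1}$, and move the edges $v_{p+1}v_{p+2},\dots,v_{q-1}v_q$ to $M$. Repeat this as long as possible.
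\end{proof}

\begin{lem}\label{clean}
Given $m$, $\alpha'>0$ and a function $g:\N\to\N\setminus\{0\}$, there is $t_0$, computable from these data, with the following property. Let $\Sigma$ be a model of $H$ with at most $m$ classes, let $(x,n)$ be good, and let $N=|S|+\sum x_a\ge t_0$. Suppose that $x_a\ge\alpha'N$ and $|R_a|\ge2x_a$ for all $a$. Suppose also that all $n_i\ge3$, and that $n_i\ge\alpha'N$ whenever $n_i$ is odd and colour $i$ has no apex.

Then for some $t\le t_0$ there is a model $\Sigma'$ of $H$ with at most $t$ classes, and a good vector $(x',n)$ for it, such that:
\begin{enumerate}[label=(\alph*)]
\item The exceptional set $S'$ has at most $N/g(t)$ vertices. All sizes $x'_b$ and all pool sizes are at least $N/2t$.
\item Each class of $\Sigma'$ is either \emph{new} or a \emph{child} of a class of $\Sigma$. The children of $a$ have the type of $a$, total size $x_a$, and pools of size at least $|R_a|/2t$. Children are joined exactly as their parents are.
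\item Realisations of $\Sigma$ with sizes $x$ and of $\Sigma'$ with sizes $x'$ have the same number of vertices of each type.
\end{enumerate}
\end{lem}

\begin{proof}
Give each vertex of $S$ measure $1/N$, and each vertex of $R_a$ measure $x_a/(N|R_a|)$. Join the pools as in $P$. Take as parts the pools and the sets of exceptional vertices of each type, and prescribe the colours between pools. After filling in the diagonal, which is negligible, we have a coloured graphon on one of boundedly many frames. Lemma~\ref{finite} gives a $(t,\eps(t))$-template, where the function $\eps$ decreases as fast as we please.

Call a vertex \emph{poor} if it is an apex, or lies in no class, or lies in a side and has degree less than $1/2t$ into the other side of its couple, or lies in a core and has degree less than $1/2t$ into an anchor. By \eqref{eq:exp} and the definition of an anchor, the poor vertices have measure $o(1)$. Delete them from all sets of the template, and let $S'$ be the set of poor vertices in $S$.

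Let $V$ consist of $S$ and $x_a$ random non-poor vertices from each $R_a$. With positive probability the template restricts to $V$ with error $o(1)$, with the same links and anchors. We may also assume that every non-poor vertex, whether in $V$ or not, has at least $N/3t$ neighbours in $V$ in each of the sides relevant to it above. For vertices of $S$ this follows from Chernoff's bound. For pool vertices it holds because $S$ is not sampled and the edges between pools follow $P$.

The classes and pattern of $\Sigma'$ are those of the template. Its pools are the cores, its edges at $S'$ are those of $\Sigma$, and $x'_Q=|Q\cap V|$. The children of $a$ are the classes inside $R_a$. Properties (a)--(c) are immediate, and it remains to show that $(x',n)$ is good.

Suppose that a realisation of $\Sigma'$ with sizes $x'$ has a cycle $C$ of length $n_i$ in colour $i$. Call the ends of the edges of $C$ at $S'$ \emph{fixed}. There are $o(N)$ fixed vertices, and those outside $S'$ lie in cores. By exchanging them with other vertices of their classes, we may assume that they all lie in $V$. We can then identify each class $Q$ of the realisation with $Q\cap V$. From now on all sets are restricted to $V$. Let $G$ be the graph of colour $i$ in the realisation of $\Sigma$ on $V$. We will find $C_{n_i}$ in $G$, which is a contradiction. If $C$ has no pattern edge then $C\subseteq G$, so assume that it has one.

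A \emph{formal edge} is a pair of vertices that either lie in linked sides of a group, or consist of a vertex that is fixed or in a spare class and a vertex in an anchor of its class. A couple is \emph{active} for a cycle $C'$ if $C'$ has an edge between its two sides. Define
\[
\operatorname{cap}(C')=|C'|+2\sum_{(X,Y)\text{ active}}\min\{|X\setminus C'|,|Y\setminus C'|\}.
\]

\begin{claim}
There is a cycle $C_1$, made of the edges of $C$ at $S'$ and formal edges, with $|C_1|=o(N)$, $|C_1|\equiv n_i\pmod2$ and $\operatorname{cap}(C_1)\ge n_i$. Every side that its formal edges use, in a link or as an anchor, belongs to an active couple.
\end{claim}

\begin{proof}
Take $C_0$ and $M$ from Lemma~\ref{skel}, so that $|C_0|=o(N)$. We modify $C_0$ in each group $\Gamma$ in which it has a pattern edge. Let $M_\Gamma$ be the part of $M$ in $\Gamma$. The classes of an exact group are disjoint from the classes and sides of all other groups, so these modifications do not interfere with each other beyond $o(N)$ vertices in light groups.

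Suppose that $\Gamma$ is light. The weights show that $2|M_\Gamma|\le\sum\omega(Q)|Q|$, which is smaller than the total size of the sides of $\Gamma$ by at least $N/2t$. Consider a maximal path of pattern edges of $C_0$ in $\Gamma$. Its ends are fixed vertices, say in $Q$ and $Q'$. The graph of links contains a walk from $Z_Q$ to $Z_{Q'}$ of length $O(t)$ that has the parity of this path and traverses every couple of $\Gamma$. Replace the interior of the path by unused vertices following that walk. If $C_0$ avoids $S'$, replace all of it by a closed walk in the same way. The length changes by an even amount $o(N)$, and all couples of $\Gamma$ become active. Together these contribute more than $2|M_\Gamma|$ to $\operatorname{cap}(C_1)-|C_0|$.

Suppose that $\Gamma$ is exact, and call its sides and spare classes \emph{bins}. Take the bins that contain an end of a pattern edge of $C_0$, and with each side take the other side of its couple. Define a graph $B$ on the vertices of these bins outside $C_0$. Two bins, possibly equal, are completely joined in $B$ if they form a couple or contain classes joined in colour $i$. All edges of $B$ are formal, and $M_\Gamma\subseteq B$.

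Every matching in $B$ has at most $\frac12\sum_{v\in V(B)}\omega(v)$ edges, and a largest matching inside the couples is within $o(N)$ of this bound. Augment the latter along shortest augmenting paths until it is a maximum matching $M'$ of $B$. A shortest augmenting path has length $O(t)$, since two vertices of one bin at even positions would give a shortcut. So $|M'|\ge|M_\Gamma|$, only $o(N)$ edges of $M'$ lie outside couples, and $M'$ still has an edge in each couple of $B$. Treating bins as classes, insert into the cycle one edge of $M'$ from each couple, and then all edges of $M'$ outside couples. The other edges of $M'$ lie in active couples. So $\Gamma$ contributes at least $2|M'|$ to $\operatorname{cap}(C_1)-|C_0|$.

Summing over the groups gives $\operatorname{cap}(C_1)\ge|C_0|+2|M|=n_i$.
\end{proof}

Next we turn $C_1$ into a cycle $C_2$ of $G$. Keep the fixed vertices, and replace every other vertex of a spare class by an unused vertex of its core. Replace each formal edge between linked sides by an edge of $G$ between these sides, with unused ends. Replace each formal edge from a core vertex $v$ to an anchor by an edge of $G$ from $v$ to an unused vertex of that anchor. Only $o(N)$ vertices are ever used, so these choices can be made greedily.

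Each vertex of $C_1$ that served as a member of a side $Z$ now corresponds to two vertices of $Z$. These are the ends of two chosen edges or, for a fixed vertex, one such end and the vertex itself. Join them using Lemma~\ref{paths}(a). This adds equally many vertices to both sides of an active couple. Hence $|C_2|=o(N)$, $|C_2|\equiv n_i\pmod2$ and $\operatorname{cap}(C_2)\ge n_i$.

We have $n_i\ge\beta N$ for some $\beta=\beta(t,\alpha')>0$. Indeed, a couple spans at least $N^2/2t$ edges of $G$. By the Bondy--Simonovits theorem \cite{BoS}, a graph on $N$ vertices with more than $100rN^{1+1/r}$ edges contains $C_{2r}$. So the couple contains all even cycles of length up to $\beta N$, and an apex of colour $i$ would supply the odd ones too. Since $G$ has no $C_{n_i}$, the bound follows from our assumption on $n_i$.

Finally, write $(n_i-|C_2|)/2$ as a sum of integers $r_{XY}$ over the active couples, proportional up to rounding to $\min\{|X\setminus C_2|,|Y\setminus C_2|\}$ and not exceeding it. Each $r_{XY}$ is linear in $N$. By Lemma~\ref{paths}(b), we can replace an edge of $C_2$ in each active couple by a path with $2r_{XY}$ inner vertices. This gives $C_{n_i}$ in $G$.
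\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Each use of Lemma~\ref{clean} increases the number of classes, and the number of uses is unbounded. We will see that the additional classes can be discarded at all but boundedly many steps.

\subsection{Presburger arithmetic preliminaries}

A subset of $\mathbb Z^D$ is a \emph{Presburger set} if it is first-order definable in $(\mathbb Z,+,<)$. By Presburger's quantifier elimination theorem (see \cite{Ha}), such a set can be written effectively as a Boolean combination of congruences and inequalities $f(z)\le c$, where each $f$ is an integer linear form.

\begin{obs}\label{pres}
For each pattern $P$ on $[m]$ there is a finite list $\mathcal L_P$ of Presburger sets with the following property. In every model with pattern $P$, the bad vectors form a union of translates of members of $\mathcal L_P$ by vectors of norm $O_m(|S|+1)$.
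\end{obs}

Indeed, for each colour $i$ and each set $E$ of edges of $P$ in that colour, take the set of $(x,n)\in\N^{m+k}$ for which the blow-up of $E$ with sizes $x$ has a matching on exactly $n_i$ vertices. By Lemma~\ref{skel} and insertion, the bad vectors are obtained by adding to these sets the class counts and lengths of the possible cycles $C_0$.

Given a finite list $\mathcal L$ of Presburger sets, fix finitely many forms and an even modulus $q$ that describe all its members. Call $u_1,\dots,u_d\in\N^D$ \emph{coherent} if they are divisible by $q$ and none of the forms takes both a positive and a negative value on them.

\begin{lem}\label{pump}
There is $K=K(\mathcal L)$ such that the following holds. Let $s\ge1$ be an integer, and let $E$ be a union of translates of members of $\mathcal L$ by vectors of norm at most $s$.
\begin{enumerate}[label=(\alph*)]
\item If $u_1,\dots,u_d$ are coherent and $|y|\le s$, then whether $y+\sum T_ju_j$ lies in $E$ is the same for all integers $T_j\ge Ks$.
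\item Every $z\in\N^D\setminus E$ can be written as $y+\sum T_ju_j$, with at most $K$ terms in the sum, where $T_j\in\N$, $y,u_j\in\N^D$, $|y|\le Ks$ and $0<|u_j|\le K$, in such a way that $y+\sum\N u_j$ is disjoint from $E$.
\end{enumerate}
\end{lem}

\begin{proof}
For some $K_0=K_0(\mathcal L)$, membership of $z$ in $E$ depends only on $z$ modulo $q$ and on the values of the forms at $z$, truncated to $[-K_0s,K_0s]$. This gives (a).

For (b), consider the cone of non-negative vectors on which each form is non-negative if it is so at $z$, and non-positive otherwise. There are finitely many such cones, and each has a finite coherent set of generators $u_j$. Write $z=\sum\lambda_ju_j$ with real $\lambda_j\ge0$, and put $T_j=\max\{0,\lfloor\lambda_j\rfloor-K_0s\}$ and $y=z-\sum T_ju_j$. Discard the generators with $T_j=0$. Each form either vanishes on all remaining generators, or has absolute value at least $K_0s$ at $y$, with the sign that it takes on them.
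\end{proof}

\subsection{Main result}

For a model of $H$, let $\pi(x,n)\in\N^{h+k}$ list the total size of the classes of each type, followed by $n$. Let $\pi(S)$ list the number of exceptional vertices of each type, followed by zeros. The \emph{target} lists the sizes of the types in $H$, followed by the forbidden lengths $n_1,\dots,n_k$. Call $T\in\N^d$ \emph{$(\rho,s)$-generic} if $|\langle c,T\rangle|\ge\rho^2s$ for every $c\in\mathbb Z^d$ with $0<|c|\le\rho$.

\begin{defn}
Let $s$ be a positive integer. A \emph{$(d,m,\rho)$-scheme of scale $s$} consists of a model of $H$ with at most $m$ classes, with $|S|\le s$ and pools of size at least $\rho s$, together with non-negative integer vectors $y,u_1,\dots,u_d$ such that:
\begin{enumerate}[label=\textbf{S\arabic*.}]
\item $|y|\le s$ and $|u_j|\le m$. The vectors $\pi(u_j)$ are linearly independent, and each class has a positive coordinate in some $u_j$.
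\item All vectors in $y+\sum\N u_j$ are good.
\item The target equals $\pi(S)+\pi(y+\sum T_ju_j)$ for some $(\rho,s)$-generic $T$.
\end{enumerate}
\end{defn}

The colouring given in Theorem~\ref{main} is a $(0,1,\rho)$-scheme of scale $|H|$ for every $\rho$, with $S=V(H)$ and no classes. So the theorem follows from the next proposition.

\begin{prop}
For all $d,m$ there are computable $\rho(d,m)$ and $M(d,m)$ with the following property. If there is a $(d,m,\rho(d,m))$-scheme, then $H$ has a colouring which is an $M(d,m)$-blow-up, has the required colours at the apexes, and has no $C_{n_i}$ in colour $i$ for any $i$.
\end{prop}

\begin{proof}
We use downward induction on $d$. There are no schemes with $d>h+k$.

We may assume that the $u_j$ are coherent for $\mathcal L_P$. To see this, consider the cone of real $T'\ge0$ for which each form is non-negative at $\sum T'_ju_j$ if it is so at $\sum T_ju_j$, and non-positive otherwise. By Carath\'eodory's theorem, $T$ is a non-negative combination of linearly independent generators of this cone. We take these to be bounded integer vectors divisible by $q$. As $T$ is generic, exactly $d$ generators occur. Use the corresponding combinations of the $u_j$ as new directions, round their coefficients down, and add the bounded remainder to $y$. This changes $m$, $s$ and $\rho$ by factors bounded in terms of $m$.

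We choose the constants $K$, $\alpha'$, the function $g$, and the constants $t_0$, $s_0$, $\rho$ in this order, where $t_0$ comes from Lemma~\ref{clean}. Among all $(d,m,\rho)$-schemes with coherent directions, take one of least scale $s$.

Suppose first that $s<s_0$. As $\rho\ge2s_0k^{s_0}$, each pool contains $2s_0$ vertices that send the same colours to $S$. Take classes with the sizes given by $y+\sum T_ju_j$, and join every vertex of each class to $S$ as these chosen vertices are joined. This is a colouring of $H$ and an $(m+s_0)$-blow-up. A cycle has at most $2|S|$ vertices next to $S$, so a forbidden cycle would also occur in a realisation. There is therefore none, and we are done.

Now let $s\ge s_0$. Put $z=(x,n')=y+Ks\sum u_j$ and $N=|S|+\sum x_a=O_m(s)$. We check that $N\ge s$ and that Lemma~\ref{clean} applies to $z$. If $d=0$, then there are no classes, $n'=n$, and $N=|H|=s$ by minimality. If $d\ge1$, then the target has a coordinate of size at least $\rho^2s$, so $|H|\ge\rho^2s$. Hence there is at least one class, and each class has $x_a\ge Ks\ge\alpha'N$ and $|R_a|\ge2x_a$. Each $n'_i$ has the parity of $n_i$, and either equals $n_i$ or is at least $Ks$. If $n_i\ge\alpha|H|$, then $n_i>s$, so some $u_j$ is positive in this coordinate and $n'_i\ge Ks\ge\alpha'N$.

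Let $\Sigma'$, $x'$ and $t$ be given by Lemma~\ref{clean}, and put $s'=\lceil N/g(t)\rceil$. We first show that the old directions survive. Given a child $\hat a$ of each class $a$, let $\hat u_j$ be obtained from $u_j$ by moving each class coordinate $a$ to $\hat a$.

\begin{claim}\label{survive}
The children $\hat a$ can be chosen so that all vectors in $(x',n')+\sum\N\hat u_j$ are good for $\Sigma'$.
\end{claim}

\begin{proof}
Write $x'(I)$ for the total size of a set $I$ of classes. For each colour $i$ and class $a$, choose a maximal set $I_{i,a}$ of new classes whose neighbours in colour $i$ among the children of $a$ have total size at most $2x'(I_{i,a})$. Call these children \emph{$i$-crowded}. They have total size at most $2s$. As $x_a\ge Ks>2ks$, some child $\hat a$ is not crowded in any colour.

Suppose that $(x',n')+\sum L_j\hat u_j$ is bad, because of a cycle in colour $i$. Take $C_0$ and $M$ from Lemma~\ref{skel}. For suitable $g$ and $s_0$ we have $|C_0|\le N/2t$. Let $I$ be a non-empty set of new classes disjoint from $I_{i,a}$. By maximality, the neighbours of $I$ among the children of $a$ that are not $i$-crowded have total size greater than $2x'(I)\ge x'(I)+|C_0|$.

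Consider the edges of $M$ from new classes outside $I_{i,a}$ to children of $a$. By Hall's theorem we can move their ends to children of $a$ that are not $i$-crowded, so that they and $C_0$ use at most $x'_b$ vertices of each such child $b$. The edges from $I_{i,a}$ to children of $a$ end in crowded children, whose sizes have not been increased. Do this for every $a$. Then $C_0$ and all edges of $M$ that meet a new class fit into a realisation $G'$ of $\Sigma'$ with sizes $x'$. Insert these edges into $C_0$ at the new classes. We get a cycle in $G'$ that still contains all edges of $C_0$ between children.

Now regard $G'$ itself as a model with pattern $P$. Its exceptional set consists of $S'$ and the new classes, and so has size $|S|$. Its $a$th pool consists of the $x_a$ vertices in the children of $a$. The remaining edges of $M$ join children, and can be inserted using blank vertices. Thus $z+\sum L_ju_j$ is bad for this model. By Observation~\ref{pres}, Lemma~\ref{pump}(a) and the choice of $K$, so is $z$. But every realisation of this model with sizes $x$ is isomorphic to a coloured subgraph of $G'$. This contradicts the goodness of $(x',n')$.
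\end{proof}

Let $P'$ be the pattern of $\Sigma'$. Apply Lemma~\ref{pump}(b) to $(x',n')$ and the list of sets $\Phi-\sum\N\hat u_j$ with $\Phi\in\mathcal L_{P'}$. By Claim~\ref{survive}, we obtain $y'$ and non-zero $u'_1,\dots,u'_e$ such that all vectors in $y'+\sum\N\hat u_j+\sum\N u'_l$ are good, and
\begin{equation}\label{eq:target}
\text{target}=\pi(S')+\pi\Bigl(y'+\sum_j\hat T_j\hat u_j+\sum_lT'_lu'_l\Bigr).
\end{equation}
Here $\hat T_j=T_j+O_{m,t}(s)$ and $0\le T'_l=O_{m,t}(s)$. Moreover, $e\le m'$, $|u'_l|\le m'$ and $|y'|\le m's'$, for some $m'\ge\max\{m,t\}$ bounded in terms of $m$ and $t$. Put $s''=2tm's'$. We apply the following two operations as long as possible, updating $m'$ and $s''$ each time.
\begin{enumerate}[label=(\roman*)]
\item Suppose that the vectors $\pi(\hat u_j),\pi(u'_l)$ are linearly dependent. Take a bounded integer relation with a positive coefficient at some $u'_l$. Subtract it from the coefficients in \eqref{eq:target} as often as possible while keeping $T'\ge0$. Some $T'_l$ is now bounded. Add $T'_lu'_l$ to $y'$ and discard $u'_l$.
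\item Suppose that they are independent and $e\ge1$, but $T'$ is not $(\rho(d+e,m'),s'')$-generic. Decreasing its coordinates by $O_{m,t}(s')$ moves $T'$ to a non-negative point of a hyperplane through the origin with bounded integer coefficients. By Carath\'eodory's theorem and rounding, $T'$ is a non-negative integer combination of fewer than $e$ bounded vectors of $\N^e$, plus a remainder in $\N^e$ of norm $O_{m,t}(s')$. Replace the $u'_l$ by the corresponding combinations, and add the contribution of the remainder to $y'$.
\end{enumerate}
Both operations preserve goodness, \eqref{eq:target} and the form of the bounds above, and both decrease $e$. So the process stops with $m'$ bounded by a function of $m$ and $t$ that does not depend on $g$ or $\rho$. Since $s\le N=O_m(s)$, we can choose $g$, and then $s_0$, so that at the end
\[
s''\le s/4t\qquad\text{and, if }e\ge1,\qquad\rho(d+e,m')s''\le N/2t .
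\]

Let $b$ be a class on which all the directions vanish. Move $y'_b$ vertices of its pool to the exceptional set, giving them the edges that they have in a realisation, and delete the class $b$. Do this for every such class. Goodness and \eqref{eq:target} are preserved, and the exceptional set has at most $s''$ vertices. Also, for $0<|c|\le\rho$,
\begin{equation}\label{eq:gen}
|\langle c,\hat T\rangle|\ge\rho^2s-O_{m,t}(\rho s)\ge\rho^2s/2,
\end{equation}
because $\rho$ was chosen after $t_0$.

If $e=0$, only the classes $\hat a$ remain, so the pattern and the directions are the original ones. The pools have size at least $\rho s/2t\ge\rho s''$, and $\hat T$ is $(\rho,s'')$-generic by \eqref{eq:gen}. This contradicts the minimality of $s$.

So $e\ge1$. The vector $(\hat T,T')$ is $(\rho(d+e,m'),s'')$-generic. For combinations involving $\hat T$ this follows from \eqref{eq:gen} and $T'_l=O_{m,t}(s)$. For the others it holds because (ii) does not apply. We have found a $(d+e,m',\rho(d+e,m'))$-scheme with $m'$ bounded, and the induction hypothesis completes the proof.
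\end{proof}

\begin{proof}[Proof of Corollaries \ref{diag} and \ref{off}]
By Theorem~\ref{main}, $N$ is smaller than the Ramsey number if and only if one of finitely many patterns has a blow-up that colours $K_N$, or $K_{N,N}$, and avoids the forbidden graphs. Apply Observation~\ref{pres} with $S=\emptyset$, treating the apexes as classes of size one. The translates can then be listed explicitly, so this condition is given by a computable Presburger formula. This proves Corollary~\ref{off}.

A Presburger function of one variable is eventually linear, with rational coefficients, on each residue class of some modulus, and these data are computable. As $r_k(P_n)$ is monotone, it has the same slope $c$ on all residue classes. Clearly $r_k(C_{2n})\ge r_k(P_{2n})$.

For the reverse inequality, take an extremal $M$-blow-up for $C_{2n}$, where $n\ge M\ge2$, and delete the classes with fewer than $2M$ vertices. Suppose that what remains has a monochromatic path on $2n+4M$ vertices. Walking around a spanning tree on the classes of this path gives an even cycle of the same colour, with at most $2M$ vertices, that meets all of them. (If there are at most two classes, take a $4$-cycle.) The path contains a matching of $n$ edges avoiding this cycle. Inserting the right number of them gives $C_{2n}$, a contradiction. Hence $r_k(C_{2n})\le r_k(P_{2n+4M})+2M^2$, so the slope for even cycles is $2c$. The bipartite case is identical.
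\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

Our proof gives no reasonable bound on $M$, because Lemma~\ref{finite} relies on a search whose termination comes from compactness. Is a polynomial in $k$ enough when $H$ is complete? A good bound would turn Corollary~\ref{diag} into a usable method. A natural first task is to find the bounded term in $r_4^{\bip}(C_{2n})=5n+O(1)$.

The example in the introduction shows that even cycles and connected matchings can have different Ramsey numbers. We know of no such example for paths of even order. Is $r_k(P_{2n})$, for large $n$, the least $N$ for which every $k$-colouring of $K_N$ has a monochromatic connected matching with $n$ edges?

The assumption on odd cycles is needed at the end of the proof of Lemma~\ref{clean}. There the lifted cycle must be much shorter than the forbidden length. It would be interesting to remove this assumption, which would extend Corollary~\ref{off} to all cycles.

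Finally, one can ask for versions of Theorem~\ref{main} for powers of cycles, tight cycles in hypergraphs, and disjoint copies of a fixed graph. A first obstacle is that the corresponding covers no longer take only finitely many values.

\begin{thebibliography}{99}\small
\bibitem{AY} J. Ai and Y. Yin, \emph{The three-colour bipartite Ramsey number of sufficiently long even cycles}, arXiv:2610.29813.
\bibitem{BS} F. S. Benevides and J. Skokan, \emph{The 3-colored Ramsey number of even cycles}, J. Combin. Theory Ser. B 99 (2009).
\bibitem{BoS} J. A. Bondy and M. Simonovits, \emph{Cycles of even length in graphs}, J. Combin. Theory Ser. B 16 (1974).
\bibitem{BLS} M. Buci\'c, S. Letzter and B. Sudakov, \emph{Three colour bipartite Ramsey number of cycles and paths}, J. Graph Theory 92 (2019).
\bibitem{BLS2} M. Buci\'c, S. Letzter and B. Sudakov, \emph{Multicolour bipartite Ramsey number of paths}, Electron. J. Combin. 26 (2019).
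\bibitem{BES} S. A. Burr, P. Erd\H os and J. H. Spencer, \emph{Ramsey theorems for multiple copies of graphs}, Trans. Amer. Math. Soc. 209 (1975).
\bibitem{CK} M. Calczy\'nska-Kar\l owicz, \emph{Theorem on families of finite sets}, Bull. Acad. Polon. Sci. 12 (1964).
\bibitem{DG} L. DeBiasio, A. Gy\'arf\'as, R. A. Krueger, M. Ruszink\'o and G. N. S\'ark\"ozy, \emph{Monochromatic balanced components, matchings, and paths in multicolored complete bipartite graphs}, J. Comb. 11 (2020).
\bibitem{DH} M. Dole\v zal and J. Hladk\'y, \emph{Matching polytons}, arXiv:1606.06958.
\bibitem{DM} A. L. Dulmage and N. S. Mendelsohn, \emph{Coverings of bipartite graphs}, Canad. J. Math. 10 (1958).
\bibitem{FS1} R. J. Faudree and R. H. Schelp, \emph{All Ramsey numbers for cycles in graphs}, Discrete Math. 8 (1974).
\bibitem{FS2} R. J. Faudree and R. H. Schelp, \emph{Path-path Ramsey-type numbers for the complete bipartite graph}, J. Combin. Theory Ser. B 19 (1975).
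\bibitem{FMT} A. Freschi, R. R. Martin and A. Treglown, \emph{Ramsey numbers of multiple copies of a graph and the random Ramsey theorem}, arXiv:2605.22395.
\bibitem{GG} L. Gerencs\'er and A. Gy\'arf\'as, \emph{On Ramsey-type problems}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 10 (1967).
\bibitem{GL} A. Gy\'arf\'as and J. Lehel, \emph{A Ramsey-type problem in directed and bipartite graphs}, Period. Math. Hungar. 3 (1973).
\bibitem{GRSS} A. Gy\'arf\'as, M. Ruszink\'o, G. N. S\'ark\"ozy and E. Szemer\'edi, \emph{Three-color Ramsey numbers for paths}, Combinatorica 27 (2007).
\bibitem{Ha} C. Haase, \emph{A survival guide to Presburger arithmetic}, ACM SIGLOG News 5 (2018).
\bibitem{HHP} J. Hladk\'y, P. Hu and D. Piguet, \emph{Tilings in graphons}, European J. Combin. 93 (2021).
\bibitem{Ja} S. Janson, \emph{Connectedness in graph limits}, arXiv:0802.3795.
\bibitem{JS} M. Jenssen and J. Skokan, \emph{Exact Ramsey numbers of odd cycles via nonlinear optimisation}, Adv. Math. 376 (2021).
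\bibitem{KS} C. Knierim and P. Su, \emph{Improved bounds on the multicolor Ramsey numbers of paths and even cycles}, Electron. J. Combin. 26 (2019).
\bibitem{KSS} Y. Kohayakawa, M. Simonovits and J. Skokan, \emph{The 3-colored Ramsey number of odd cycles}, Electron. Notes Discrete Math. 19 (2005).
\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown, \emph{Hamiltonian degree sequences in digraphs}, J. Combin. Theory Ser. B 100 (2010).
\bibitem{Le} S. Letzter, \emph{An improvement on \L uczak's connected matchings method}, Bull. Lond. Math. Soc. 54 (2022).
\bibitem{Lo} L. Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.
\bibitem{Lu} T. \L uczak, \emph{$R(C_n,C_n,C_n)\le(4+o(1))n$}, J. Combin. Theory Ser. B 75 (1999).
\bibitem{Ro} V. Rosta, \emph{On a Ramsey-type problem of J. A. Bondy and P. Erd\H os, I, II}, J. Combin. Theory Ser. B 15 (1973).
\bibitem{Sun} Y. Sun, Y. Yang, F. Xu and B. Li, \emph{New lower bounds on the multicolor Ramsey numbers $R_r(C_{2m})$}, Graphs Combin. 22 (2006).
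\bibitem{YP} Z. Yan and Y. Peng, \emph{Bipartite Ramsey numbers of cycles}, European J. Combin. (2024).
\end{thebibliography}

\end{document}
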